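\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Dom}{\mathcal{O}}
\newcommand{\h}{{\rm H}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\Ls}{\mathbb{L}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Hn}{\mathbb{H}^2_{\rm N}}
\newcommand{\Dr}{\Delta_{\rm R}}
\newcommand{\dr}{\mathcal{L}}
\newcommand{\op}{\mathcal{J}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\embed}{\hookrightarrow}
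\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with transport noise: a short proof]
{A short proof of global existence for the stochastic primitive
equations with transport noise and turbulent pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti, Hieber, Hussein and Saal showed that the three-dimensional
primitive equations with transport noise and turbulent pressure are
globally solvable, with no smallness condition beyond stochastic
parabolicity. We give a shorter proof, which covers their strong-weak
and strong-strong settings at once. It rests on the fact that the
gradient of the turbulent pressure is of order zero in the velocity.
As a consequence, the $L^4$-estimate for the full velocity closes by
itself, and neither the barotropic-baroclinic system nor any moment
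estimate is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the primitive equations of ocean and atmosphere
dynamics driven by transport noise. On $\Dom=\Tor^2\times(-h,0)$ they read
\begin{equation}\label{eq:full}
\left\{
\begin{aligned}
&dv-\Delta v\,dt=\Big[-\nabla_\h P-(u\cdot\nabla)v+F_v
   +\sum_{n\ge1}\gamma_n\nabla_\h\wt P_n\Big]dt\\
&\hspace{2.6cm}+\sum_{n\ge1}\big[(\phi_n\cdot\nabla)v-\nabla_\h\wt P_n
   +G_{v,n}\big]d\beta^n_t,\\
&d\theta-\Delta\theta\,dt=\big[-(u\cdot\nabla)\theta+F_\theta\big]dt
   +\sum_{n\ge1}\big[(\psi_n\cdot\nabla)\theta+G_{\theta,n}\big]d\beta^n_t,\\
&\partial_3P+\kappa\theta=0,\qquad \partial_3\wt P_n=0,\qquad \dv u=0,\\
&v(0)=v_0,\qquad \theta(0)=\theta_0.
\end{aligned}
\right.
\end{equation}
The velocity $u=(v,w)$ has horizontal part $v$ and vertical part $w$.
Further, $\theta$ is the temperature, $P$ the pressure and $(\wt P_n)$
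the turbulent pressure, and $\nabla_\h=(\partial_1,\partial_2)$. The
$\beta^n$ are independent standard Brownian motions. The vector fields
$\phi_n,\psi_n$, the $2\times2$ matrices $\gamma_n$ and the scalar
$\kappa$ are given functions of $(t,\omega,x)$, while the forces may
also depend on the solution. For a fixed $\alpha\in\R$, the boundary
conditions are
\begin{equation}\label{eq:bc}
\begin{gathered}
\partial_3v=0\ \text{ and }\ w=0\quad\text{on }
\partial\Dom=\Tor^2\times\{-h,0\},\\
\partial_3\theta(\cdot,-h)=\partial_3\theta(\cdot,0)+\alpha\theta(\cdot,0)=0.
\end{gathered}
\end{equation}

For the \emph{deterministic} equations, global strong solutions were
found by Cao and Titi \cite{CT} and by Kobelkov \cite{Ko}; other
boundary conditions are treated in \cite{KZ,HK}. The arguments of
\cite{CT,HK} split $v$ into its vertical mean $\ov v$ and the remainder
$\wt v=v-\ov v$, the barotropic and baroclinic modes. Under Neumann
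conditions one can instead estimate $v$ itself in $L^4$, because the
surface pressure is two-dimensional. This route goes back to \cite{Ko},
and it is used by Cao, Li and Titi \cite[Proposition 3.1]{CLT} and by
Kashiwabara \cite[Section 2]{Ka}.

For the \emph{stochastic} equations, global existence was proved in
\cite{DGTZ} for multiplicative noise, and in \cite{BS} for small
transport noise which does not act on the pressure. Agresti, Hieber,
Hussein and Saal \cite{AHHS} removed both restrictions. Later work
covers non-isothermal turbulent pressure \cite{AHHS2} and, on the torus,
rougher noise \cite{A}. Our aim is a simpler proof of the main result of
\cite{AHHS}, that is, of Theorems 3.6 and 6.7 there. The general
statement is Theorem \ref{t:global} below, and the following is its
model case.

\begin{maintheorem}[Simplified version]
Let $\kappa$ be constant, let $F_v=k_0(v^2,-v^1)$ with $k_0\in\R$, and
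let the other forces vanish. Suppose that $\phi,\psi,\gamma$ are
progressively measurable and that, for some $\delta>0$, $\phi$ and
$\gamma$ are uniformly bounded in $H^{1,3+\delta}(\Dom;\ell^2)$ and
$L^{3+\delta}(\Dom;\ell^2)$, respectively. Suppose further that
$\phi^1_n,\phi^2_n,\gamma_n$ do not depend on $x_3$ and that, for some
$\nu<2$,
\[
\sum_{n\ge1}(\phi_n\cdot\xi)^2\le\nu|\xi|^2,\qquad
\sum_{n\ge1}(\psi_n\cdot\xi)^2\le\nu|\xi|^2,\qquad \xi\in\R^3.
\]
Then every $\mathscr F_0$-measurable $(v_0,\theta_0)$ with values in
$\Hs^1\times L^2$ gives rise to a unique global solution of
\eqref{eq:full}--\eqref{eq:bc} with paths in
\[
C([0,\infty);\Hs^1\times L^2)\cap L^2_\loc([0,\infty);\Hn\times H^1).
\]
\end{maintheorem}

The proofs in \cite{AHHS,AHHS2} pass through stochastic equations for
$\ov v$ and $\wt v$. The core of \cite{AHHS} is a set of three moment
estimates, for $\ov v$ in $H^1$, for $\partial_3v$ in $L^2$ and for
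$\wt v$ in $L^4$. None of them closes by itself, and they are combined
with suitably tuned weights. The purpose of the splitting is to keep the
pressures out of the $L^4$-estimate. Indeed, It\^o's formula for
$\|v\|_{L^4}^4$ produces
\[
\sum_{n\ge1}\int_\Dom|v|^2|\nabla_\h\wt P_n|^2\,dx,
\]
a non-local term which appears to be of the same order as the
dissipation.

Our main point is that this term is of lower order. All derivatives in
$\nabla_\h\wt P_n$ can be moved from $v$ to $\phi_n$, at the price of a
boundary value of $v$ (Lemma \ref{l:pressure}). The condition
$\nabla\phi\in L^{3+\delta}$ is then enough to absorb the term. No
splitting is needed, and the quantities
\[
\|(v,\theta)\|_{L^2},\qquad \|v\|_{L^4},\qquad
\|\partial_3v\|_{L^2},\qquad \|v\|_{H^1}
\]
can be bounded one after another. Moreover, only almost sure finiteness
is required of them. A short supermartingale argument (Lemma
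\ref{l:gronwall}) derives this from a bound on the drift, so we never
estimate a stochastic integral.

Several ingredients are borrowed. The order of the estimates and the
treatment of the convection term and of $P$ are those of the
deterministic works \cite{Ko,CLT,Ka}. That the Leray projection commutes
with a transport operator up to lower order is classical. For the
hydrostatic projection, Hu, Lin and Liu \cite[Lemma B.4]{HLL} prove a
commutator estimate which gains a derivative when $\phi^1_n,\phi^2_n$ are
independent of $x_3$, and use it for local existence with smooth noise on
the torus. Lemma \ref{l:pressure} is a counterpart for rough coefficients
in the presence of a boundary. Lemma \ref{l:gronwall} is a
continuous-time form of an argument of Robbins and Siegmund \cite{RS}.
For local existence we use, as \cite{AHHS} does, a general theorem of
Agresti and Veraar, here in the variational form of \cite{AV}. We verify
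its hypotheses with the exponents found in \cite{AHHS}. No result on the
primitive equations is used without proof.

\subsection*{Overview}
Section \ref{s:pre} sets up the problem and Section \ref{s:results}
states the results. Section \ref{s:linear} deals with the linear terms,
and Section \ref{s:proofs} contains the main proofs. The tools from
stochastic analysis are in Appendix \ref{s:app}. The variants with
variable viscosity or Stratonovich noise from
\cite[Sections 7 and 8]{AHHS} are not discussed.

\section{Preliminaries}\label{s:pre}

\subsection{Notation and function spaces}
We work on a probability space $(\Omega,\mathcal A,\mathsf P)$ with a
filtration $(\mathscr F_t)$. Omitting the index $n$ indicates the whole
sequence, and the Euclidean norm $|\cdot|$ then includes the
$\ell^2$-sum over $n$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the
norm and scalar product of $L^2(\Dom)$. The constants $c,C>0$, and those
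implicit in $\lesssim$, are deterministic and may change from line to
line.

Set $\ov f=\frac1h\int_{-h}^0f\,dx_3$. The hydrostatic Helmholtz
projection is $\p=I-\q$, where
\[
\q f=\nabla_\h\Delta_\h^{-1}\dv_\h\ov f .
\]
Both $\p$ and $\q$ are orthogonal projections on $L^2(\Dom;\R^2)$. They
commute with $\nabla_\h$, and $\partial_3\q=0$, so neither increases
$\|\nabla f\|$. By the $L^r$-boundedness of the Riesz transforms on
$\Tor^2$, they are bounded on $L^r(\Dom)$, and hence on
$L^r(\Dom;\ell^2)$, for $1<r<\infty$. The spaces for the velocity are
\[
\Ls^2=\p L^2,\qquad \Hs^1=H^1\cap\Ls^2,\qquad
\Hn=\{v\in H^2\cap\Ls^2:\partial_3v=0\text{ on }\partial\Dom\}.
\]
For the temperature we use $E_{-1}=(H^1)^*$, $E_0=L^2$, $E_1=H^1$, and
the space $E_2$ of all $\theta\in H^2$ satisfying \eqref{eq:bc}. The
Robin Laplacian $\Dr:E_1\to E_{-1}$ is given by
\[
\langle\Dr\theta,\vartheta\rangle=-(\nabla\theta,\nabla\vartheta)
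-\alpha\int_{\Tor^2}(\theta\vartheta)(\cdot,0)\,dx_\h ,
\]
and it equals $\Delta$ on $E_2$. We fix $\lambda$ so large that
$\|\theta\|_{E_1}^2=\langle(\lambda-\Dr)\theta,\theta\rangle$ defines an
equivalent norm on $H^1$. Then $\Hn\subset\Hs^1\subset\Ls^2$ is a Gelfand
triple with pairing $(b,v-\Delta v)$. So is
$E_{i+1}\subset E_i\subset E_{i-1}$ for $i=0,1$, with pairings
\[
\langle b,\theta\rangle_0=\langle b,\theta\rangle,\qquad
\langle b,\theta\rangle_1=(b,\lambda\theta-\Delta\theta).
\]

\subsection{The projected system}
For $v\in\Hn$ let $w=-\int_{-h}^{x_3}\dv_\h v$ and $u=(v,w)$. Then
$\dv u=0$, and $w=0$ on $\partial\Dom$ because $\dv_\h\ov v=0$. Put
\[
q_n(v)=\q[(\phi_n\cdot\nabla)v],\qquad
\Gamma v=\sum_{n\ge1}\gamma_nq_n(v),\qquad
\op\theta=\nabla_\h\int_{-h}^{x_3}\kappa\theta .
\]
The turbulent pressure is determined by
$\nabla_\h\wt P_n=q_n(v)+\q G_{v,n}$. As in \cite{AHHS}, we understand
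\eqref{eq:full}--\eqref{eq:bc} as the system
\begin{equation}\label{eq:PE}
\begin{aligned}
dv&=\big(\Delta v+\p[\Gamma v-(u\cdot\nabla)v+f]\big)dt
   +\sum_{n\ge1}\p[(\phi_n\cdot\nabla)v+g_n]\,d\beta^n_t,\\
d\theta&=\big(\Dr\theta-\dv(u\theta)+F_\theta\big)dt
   +\sum_{n\ge1}[(\psi_n\cdot\nabla)\theta+G_{\theta,n}]\,d\beta^n_t,
\end{aligned}
\end{equation}
where $\langle\dv(u\theta),\vartheta\rangle=-(u\theta,\nabla\vartheta)$
and
\begin{equation}\label{eq:fg}
g_n=G_{v,n},\qquad f=\op\theta+F_v+\sum_{n\ge1}\gamma_n\q g_n .
\end{equation}

\subsection{Two inequalities}
Fix $\delta>0$, set $p=3+\delta$, and define $\varrho\in(2,6)$ by
$\frac1p+\frac1\varrho=\frac12$. Lower order terms will be measured by
\[
\|\zeta\|_*=\|\zeta\|_{L^\varrho(\Dom)}+\|\zeta\|_{L^2(\partial\Dom)}.
\]
The embedding $H^1\embed L^\varrho$ and the trace map into
$L^2(\partial\Dom)$ are compact. Hence, for every $\varepsilon>0$,
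\begin{equation}\label{eq:low}
\|\zeta\|_*\le\varepsilon\|\nabla\zeta\|+C_\varepsilon\|\zeta\|,
\qquad\zeta\in H^1 .
\end{equation}
For $v\in\Hn$ and $\zeta\in H^1$ we also have (cf.\ \cite[Lemma 5.1]{HK})
\begin{equation}\label{eq:prod}
\big\||u||\zeta|\big\|^2\lesssim\|v\|_{H^{3/2}}^2\|\zeta\|_{H^{1/2}}^2
\lesssim\|v\|_{H^1}\|v\|_{H^2}\|\zeta\|\|\zeta\|_{H^1}.
\end{equation}
To see this, note that $H^{1/2}(\Dom)\embed L^2(-h,0;L^4(\Tor^2))$. Since
$|u|\lesssim\ov{|v|+|\nabla v|}$ pointwise, it follows that
$\sup_{x_3}\|u(\cdot,x_3)\|_{L^4(\Tor^2)}\lesssim\|v\|_{H^{3/2}}$.
H\"older's inequality and interpolation give \eqref{eq:prod}.

\section{Local and global existence}\label{s:results}

\subsection{Assumptions and definitions}
A parameter $k$ distinguishes the strong-weak setting ($k=0$) from the
strong-strong setting ($k=1$). Let
\[
V=\Hn\times E_{k+1},\qquad H=\Hs^1\times E_k,\qquad
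V^*=\Ls^2\times E_{k-1}.
\]
We group the variables and the forces according to their regularity:
\[
\begin{array}{c|cccc}
 & y & Y & F & G\\ \hline
k=0 & v & (\nabla v,\theta) & (F_v,F_\theta,G_\theta) & G_v\\
k=1 & (v,\theta) & (\nabla v,\nabla\theta) & (F_v,F_\theta) & (G_v,G_\theta)
\end{array}
\]
In both cases $F=F(t,\omega,x,y,Y)$ and $G=G(t,\omega,x,y)$. All
coefficients and forces are jointly measurable, with the progressive
$\sigma$-algebra in $(t,\omega)$ and the Borel $\sigma$-algebra in the
other variables. The conditions below are required almost surely (a.s.)
for all values of the remaining arguments.

\begin{assumption}[Structure and growth]\label{a:main}
There are constants $M,\delta>0$ and $\nu\in(0,2)$ such that:
\begin{enumerate}[{\rm(1)}]
\item $\|\phi\|_{H^{1,p}}+\|\gamma\|_{L^p}\le M$, where $p=3+\delta$, and
if $k=1$ also $\|\psi\|_{H^{1,p}}\le M$;
\item\label{it:kappa}
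$\|\kappa\|_{L^\infty(\Tor^2;L^2(-h,0))}
+\|\nabla_\h\kappa\|_{L^{2+\delta}(\Tor^2;L^2(-h,0))}\le M$;
\item {\rm(parabolicity)} $\sum_n(\phi_n\cdot\xi)^2\le\nu|\xi|^2$ and
$\sum_n(\psi_n\cdot\xi)^2\le\nu|\xi|^2$ for $\xi\in\R^3$;
\item\label{it:indep} $\phi_{n,\h}=(\phi_n^1,\phi_n^2)$ and $\gamma_n$ do
not depend on $x_3$;
\item the components of $G$ are $C^1$ in $(x,y)$, and
\[
|F|\le M(\Xi+|y|+|Y|),\quad |G|+|\nabla_xG|\le M(\Xi+|y|),\quad
|\partial_yG|\le M,
\]
where $\Xi$ is progressively measurable with paths in
$L^2_\loc([0,\infty);L^2)$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Local Lipschitz conditions]\label{a:lip}
With $m=1+|y|+|y'|$,
\begin{gather*}
|F(y,Y)-F(y',Y')|\lesssim m^4|y-y'|+(1+|Y|+|Y'|)^{2/3}|Y-Y'|,\\
|\nabla_xG(y)-\nabla_xG(y')|\lesssim m^4|y-y'|,\qquad
|\partial_yG(y)-\partial_yG(y')|\lesssim m|y-y'|.
\end{gather*}
\end{assumption}

\begin{definition}
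Let $\tau$ be a stopping time and $U=(v,\theta)$ a progressively
measurable process on $[0,\tau)$. We call $(U,\tau)$ a \emph{local
solution} if there are bounded stopping times $\tau_j\uparrow\tau$ such
that, a.s., $U\in C([0,\tau_j];H)\cap L^2(0,\tau_j;V)$ and
\eqref{eq:PE} holds in integrated form in $V^*$ on $[0,\tau_j]$. It is
\emph{maximal} if every local solution with the same initial value is a
restriction of it, and \emph{global} if $\tau=\infty$ a.s.
\end{definition}

This agrees with \cite[Definitions 3.3 and 6.3]{AHHS}. There, continuity
in $H$ is replaced by square integrability of the nonlinear terms. The
latter implies continuity by the usual theory in Gelfand triples, and the
converse follows from \eqref{eq:prod} and the growth conditions.

\subsection{Statement of the results}

\begin{theorem}[Local existence]\label{t:local}
Under Assumptions \ref{a:main} and \ref{a:lip}, every
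$\mathscr F_0$-measurable $U_0:\Omega\to H$ is the initial value of a
maximal solution $(U,\tau)$, and
\begin{equation}\label{eq:blowup}
\mathsf P\Big(\tau<\infty,\ \sup_{t<\tau}\|U(t)\|_H^2
+\int_0^\tau\|U\|_V^2\,dt<\infty\Big)=0 .
\end{equation}
\end{theorem}

\begin{proposition}[Energy bound]\label{p:energy}
Under Assumption \ref{a:main} alone, every local solution $(U,\tau)$
satisfies, for each $T<\infty$,
\[
\sup_{t<\tau\wedge T}\|U(t)\|_H^2+\int_0^{\tau\wedge T}\|U\|_V^2\,dt
<\infty\quad\text{a.s.}
\]
\end{proposition}

Together these give $\mathsf P(\tau<T)=0$ for every $T$, and hence the
main theorem.

\begin{theorem}[Global existence]\label{t:global}
Let $k\in\{0,1\}$ and let Assumptions \ref{a:main} and \ref{a:lip} hold.
For every $\mathscr F_0$-measurable $U_0:\Omega\to H$ there is a global
solution with initial value $U_0$. It is unique among local solutions,
and a.s.\ $U\in C([0,\infty);H)\cap L^2_\loc([0,\infty);V)$.
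\end{theorem}

\begin{remark}
Our hypotheses are Assumptions 3.1 and 3.5 of \cite{AHHS} if $k=0$, and
Assumptions 6.1 and 6.5 if $k=1$, without the moment conditions on the
forces. Two points of reading should be mentioned.
\begin{enumerate}[(a)]
\item For $k=1$ we take the conditions on the forces to be symmetric in
$v$ and $\theta$, in line with \cite[Remark 6.6]{AHHS}.
\item The last condition of Assumption \ref{a:lip} is printed in
\cite{AHHS} with weight $m^2$. The estimate drawn from it there (Step 3
of the proof of Theorem 3.4) is cubic and corresponds to the weight $m$.
We therefore regard the exponent as a misprint, and we do not prove
\emph{local} well-posedness for the weight $m^2$. The global statements
\cite[Theorems 3.6 and 6.7]{AHHS} are covered on either reading. They
assert that the solution supplied by the local theory, which obeys
\eqref{eq:blowup}, is global, and Proposition \ref{p:energy} gives this
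without any use of Assumption \ref{a:lip}.
\end{enumerate}
\end{remark}

\section{Estimates for the linear terms}\label{s:linear}

From now on Assumption \ref{a:main} is in force and $\nu'\in(\nu,2)$ is
fixed. The estimates in this section hold for fixed $(t,\omega)$. Note
that $|\phi|^2,|\psi|^2\le3\nu$, and that $\phi$ is continuous up to the
boundary since $p>3$.

\subsection{The turbulent pressure}
The next lemma is the key to the proof.

\begin{lemma}\label{l:pressure}
For $v\in\Hn$,
\begin{equation}\label{eq:q}
q_n(v)=\q\Big[(v\cdot\nabla_\h)\phi_{n,\h}-(\dv\phi_n)v
+\tfrac1h\,\phi_n^3v\big|_{x_3=-h}^{x_3=0}\Big].
\end{equation}
Consequently, with
$\frac1r=\frac1p+\frac1{2\varrho}=\frac12-\frac1{2\varrho}$,
\begin{equation}\label{eq:qr}
\|q(v)\|_{L^r}^2\lesssim\big\||v|^2\big\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\phi_{n,\h}$. The matrix $(a^j\ov v^i-a^i\ov v^j)_{i,j=1}^2$ is
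antisymmetric, so its divergence is a divergence-free field on $\Tor^2$.
As $\dv_\h\ov v=0$, this field is
\[
(a\cdot\nabla_\h)\ov v+(\dv_\h a)\ov v-(\ov v\cdot\nabla_\h)a .
\]
Since $a$ is independent of $x_3$, we conclude that
\[
\q[(a\cdot\nabla_\h)v]=\q[(v\cdot\nabla_\h)a-(\dv_\h a)v].
\]
Integration by parts in $x_3$ gives
$\ov{\phi_n^3\partial_3v}=\frac1h\phi_n^3v|_{-h}^{0}
-\ov{(\partial_3\phi_n^3)v}$, and \eqref{eq:q} follows. Because $\q$ is
bounded on $L^r(\Dom;\ell^2)$ and $2<r<4$, H\"older's inequality yields
\[
\|q(v)\|_{L^r}\lesssim\|\nabla\phi\|_{L^p}\|v\|_{L^{2\varrho}}
+\|\phi\|_{L^\infty}\|v\|_{L^4(\partial\Dom)}
\lesssim\big\||v|^2\big\|_*^{1/2}. \qedhere
\]
\end{proof}

\subsection{Coercivity}

\begin{lemma}\label{l:coercive}
Let $0\le i\le k$, $v\in\Hn$ and $\theta\in E_{i+1}$. For all $f,g$ for
which the right-hand sides are finite,
\begin{align}
&2\big(\Delta v+\p[\Gamma v+f],v-\Delta v\big)
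+\big\|\p[(\phi\cdot\nabla)v+g]\big\|_{H^1}^2\label{eq:cv}\\
&\hspace{2.5cm}\le-c\|v\|_{H^2}^2
+C\big(\|v\|_{H^1}^2+\|f\|^2+\|g\|_{H^1}^2\big),\notag\\
&2\langle\Dr\theta+f,\theta\rangle_i
+\|(\psi\cdot\nabla)\theta+g\|_{E_i}^2\label{eq:ct}\\
&\hspace{2.5cm}\le-c\|\theta\|_{H^{i+1}}^2
+C\big(\|\theta\|_{H^i}^2+\|f\|_{E_{i-1}}^2+\|g\|_{H^i}^2\big).\notag
\end{align}
\end{lemma}

\begin{proof}
For $\zeta\in E_2$, two integrations by parts, justified by mollifying in
$x_\h$, give
\begin{equation}\label{eq:kadlec}
(\Delta_\h\zeta,\partial_3^2\zeta)=\|\nabla_\h\partial_3\zeta\|^2
+\alpha\|\nabla_\h\zeta(\cdot,0)\|_{L^2(\Tor^2)}^2 .
\end{equation}
This yields Kadlec's formula
$\|\Delta\zeta\|^2=\|\nabla^2\zeta\|^2
+2\alpha\|\nabla_\h\zeta(\cdot,0)\|_{L^2(\Tor^2)}^2$. Both identities
hold for $v$ with $\alpha=0$. By parabolicity, the product rule and
H\"older's inequality,
\[
\big\|\nabla[(\phi\cdot\nabla)v]\big\|
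\le\sqrt\nu\,\|\nabla^2v\|+C\|\nabla v\|_*,\qquad
\|\Gamma v\|\lesssim\|q(v)\|_{L^\varrho}\lesssim\|\nabla v\|_* .
\]
By Young's inequality, the left-hand side of \eqref{eq:cv} is thus at
most
\[
-(2-\nu')\|\nabla^2v\|^2
+C\big(\|v\|^2+\|\nabla v\|_*^2+\|f\|^2+\|g\|_{H^1}^2\big),
\]
and \eqref{eq:low} gives \eqref{eq:cv}. The same computation gives
\eqref{eq:ct} for $i=1$, because the additional boundary integrals are
bounded by $C(\|\nabla\theta\|_*^2+\|g\|_{H^1}^2)$. For $i=0$ the
left-hand side of \eqref{eq:ct} is at most
\[
-(2-\nu')\|\nabla\theta\|^2
+C\big(\|\theta\|_*^2+\|f\|_{E_{-1}}^2+\|g\|^2\big),
\]
and \eqref{eq:low} applies again.
\end{proof}

The two non-local terms in \eqref{eq:fg} satisfy
\begin{equation}\label{eq:J}
\|\op\theta\|\lesssim\|\theta\|_{H^1},\qquad
\Big\|\sum_{n\ge1}\gamma_n\q g_n\Big\|\lesssim\|g\|_{L^\varrho}
\lesssim\|g\|_{H^1}.
\end{equation}
For the first bound, use
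$|\op\theta|\le\int_{-h}^0(|\kappa||\nabla_\h\theta|
+|\nabla_\h\kappa||\theta|)\,dx_3$, Assumption
\ref{a:main}\eqref{it:kappa}, and the embedding
$H^1\embed L^s(\Tor^2;L^2(-h,0))$, valid for all $s<\infty$.

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:local}}
We apply Theorem \ref{t:AV} with
\[
AU=-\big(\Delta v+\p[\Gamma v+\op\theta],\,\Dr\theta\big),\qquad
B_nU=\big(\p[(\phi_n\cdot\nabla)v],\,(\psi_n\cdot\nabla)\theta\big),
\]
and with $\mathcal F,\mathcal G$ collecting the other terms of
\eqref{eq:PE}. The operators $A,B$ are bounded by the estimates of
Section \ref{s:linear}. Give $H$ the norm
$\|U\|_H^2=\|v\|_{H^1}^2+K\|\theta\|_{E_k}^2$. Take \eqref{eq:cv} with
$(f,g)=(\op\theta,0)$ and add $K$ times \eqref{eq:ct} with $i=k$ and
$f=g=0$. By \eqref{eq:J}, this proves \eqref{eq:AVc} if $K$ is large.

The norms of $\mathcal F(0)$ and $\mathcal G(0)$ are at most $C\|\Xi\|$,
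so it remains to check \eqref{eq:AVl}. By interpolation,
$\|y\|_{H^{1+s}}+\|Y\|_{H^s}\lesssim\|U\|_s$. The convection terms are
bilinear in $U$, with $V^*$-norm at most $C\||u||Y|\|$. By
\eqref{eq:prod} they satisfy \eqref{eq:AVl} with $s=\frac12$.

By \eqref{eq:J}, the increments of the remaining terms are controlled by
\[
\|F(y,Y)-F(y',Y')\|+\|G(y)-G(y')\|_{H^1}.
\]
Since $\nabla y$ is part of $Y$, the chain rule bounds this by a multiple
of
\[
\big\|m^4|y-y'|\big\|+\big\|(1+|Y|+|Y'|)^{2/3}|Y-Y'|\big\|
+\big\|m|y-y'||Y'|\big\| .
\]
These three terms satisfy \eqref{eq:AVl} with $s=\frac15$, $\frac35$ and
$\frac13$, respectively. This follows from H\"older's inequality,
together with $H^{6/5}\embed L^{10}$ for the first term,
$H^{3/5}\embed L^{10/3}$ for the second, and $H^{4/3}\embed L^{18}$,
$H^{1/3}\embed L^{18/7}$ for the third. \qed

\subsection{Proof of Proposition \ref{p:energy}}
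We may assume $\tau\le T$. Call a nonnegative process \emph{bounded} if
its supremum over $[0,\tau)$ is a.s.\ finite, and \emph{integrable} if
its integral over $(0,\tau)$ is a.s.\ finite. Write $\dr X$ for the drift
of a real It\^o process $X$; the drifts we need are listed in Lemma
\ref{l:ito}. Each step ends with an application of Lemma
\ref{l:gronwall}, which says that for $X,Z,a\ge0$,
\begin{equation}\label{eq:rule}
\dr X\le-Z+a(1+X),\ \ a\text{ integrable}\quad\Longrightarrow\quad
X\text{ bounded},\ \ Z\text{ integrable}.
\end{equation}
Set
\[
L=1+\|\Xi\|+\|v\|+\|\theta\|,\qquad
R=1+\|\Xi\|+\|v\|_{H^1}+\|\theta\|_{H^1},
\]
and $D=\||v||\nabla v|\|$. Let $f,g$ be as in \eqref{eq:fg}. For both
values of $k$, the growth conditions and \eqref{eq:J} give
\begin{equation}\label{eq:growth}
\begin{gathered}
\|f\|+\|g\|_{H^1}+\|F_\theta\|+\|G_\theta\|_{H^k}\lesssim R,\\
\|g\|\lesssim L,\qquad \|G_\theta\|\lesssim L+\|\nabla v\|.
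\end{gathered}
\end{equation}
Since $\dv u=0$ and $w=0$ on $\partial\Dom$, we have the cancellations
\begin{equation}\label{eq:cancel}
((u\cdot\nabla)v,v)=((u\cdot\nabla)v,|v|^2v)
=\langle\dv(u\theta),\theta\rangle=0 .
\end{equation}

\smallskip
\emph{Step 1: $\|v\|+\|\theta\|$ is bounded and $R^2$ is integrable.}
We have
$|(\Gamma v,v)|\le\|\gamma\|_{L^p}\|q(v)\|\|v\|_{L^\varrho}
\lesssim\|\nabla v\|\|v\|_*$. Hence parabolicity, \eqref{eq:low},
\eqref{eq:growth} and \eqref{eq:cancel} give
\[
\dr\|v\|^2\le-c\|v\|_{H^1}^2+CRL .
\]
Next, $|(F_\theta,\theta)|\lesssim RL$. So \eqref{eq:cancel} and
\eqref{eq:ct}, with $i=0$ and data $(0,G_\theta)$, give
\[
\dr\|\theta\|^2\le-c\|\theta\|_{H^1}^2+CRL+C\|\nabla v\|^2 .
\]
Let $X=\|v\|^2+\eta\|\theta\|^2$, with $\eta>0$ so small that the last
term is absorbed. By Young's inequality,
\[
\dr X\le-cR^2+CL^2\le-cR^2+C(1+\|\Xi\|^2)(1+X),
\]
and \eqref{eq:rule} applies.

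\smallskip
\emph{Step 2: $X=\|v\|_{L^4}^4$ is bounded and $D^2$ is integrable.}
For a family $\sigma=(\sigma_n)$ of $\R^2$-valued functions, consider the
nonnegative quadratic form
\begin{equation}\label{eq:S}
S(\sigma)=\sum_n\int_\Dom\big(2|v|^2|\sigma_n|^2+4(v\cdot\sigma_n)^2\big)dx
\le6\big\||v||\sigma|\big\|^2 .
\end{equation}
By It\^o's formula,
\[
\dr X=4\big(\Delta v+\p[\Gamma v-(u\cdot\nabla)v+f],|v|^2v\big)
+S\big((\phi\cdot\nabla)v-q(v)+\p g\big).
\]
Regard $\nabla v$ as the family $(\partial_jv)_{j=1}^3$. Integration by
parts gives $4(\Delta v,|v|^2v)=-2S(\nabla v)$. Parabolicity, applied
with $\xi=\nabla v^i$ and with $\xi=(v\cdot\partial_jv)_{j=1}^3$, gives
$S((\phi\cdot\nabla)v)\le\nu S(\nabla v)$. Since $S(\nabla v)\ge2D^2$,
Young's inequality for $S$ and \eqref{eq:cancel} lead to
\[
\dr X\le-2(2-\nu')D^2+C(I_1+I_2+I_3),
\]
where
\begin{gather*}
I_1=\big\||v||q(v)|\big\|^2+\big|(\Gamma v,\p[|v|^2v])\big|,\qquad
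I_2=\big|(\q[(u\cdot\nabla)v],|v|^2v)\big|,\\
I_3=\|f\|\|v\|_{L^6}^3+\big\||v||\p g|\big\|^2 .
\end{gather*}

The term $I_1$ comes from the turbulent pressure. The exponent $r$ of
Lemma \ref{l:pressure} satisfies $\frac1{2\varrho}+\frac1r=\frac12$ and
$\frac1p+\frac1r+\frac3{2\varrho}=1$, and $\p$ is bounded on
$L^{2\varrho/3}$. Thus \eqref{eq:qr} gives
\[
I_1\lesssim\|v\|_{L^{2\varrho}}^2\|q(v)\|_{L^r}^2
+\|\gamma\|_{L^p}\|q(v)\|_{L^r}\|v\|_{L^{2\varrho}}^3
\lesssim\big\||v|^2\big\|_*^2 .
\]
By \eqref{eq:low} with $\zeta=|v|^2$, we obtain
$I_1\le\varepsilon D^2+C_\varepsilon X$ for every $\varepsilon>0$.

The term $I_2$ comes from the surface pressure. As
$\ov{w\partial_3v}=\ov{(\dv_\h v)v}$, we have
$\|\ov{(u\cdot\nabla)v}\|\lesssim D$. The embedding
$W^{1,1}(\Tor^2)\embed L^2(\Tor^2)$ therefore gives
\[
I_2\lesssim D\,\big\|\ov{|v|^2v}\big\|
\lesssim D\int_\Dom|v|^2(|v|+|\nabla v|)\,dx\lesssim DX^{1/2}R .
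\]

For $I_3$, interpolation and $H^1\embed L^6$ give
\[
\|v\|_{L^6}^3\le\big\||v|^2\big\|^{3/4}\big\||v|^2\big\|_{L^6}^{3/4}
\lesssim X^{3/8}(X+D^2)^{3/8}.
\]
Moreover $\|\p g\|_{L^4}\lesssim\|g\|_{H^1}$. By \eqref{eq:growth},
\[
I_3\lesssim R(1+X)^{1/2}(1+X+D^2)^{1/2}+R^2X^{1/2}.
\]
Young's inequality now yields
\[
\dr X\le-cD^2+CR^2(1+X).
\]
By Step 1, \eqref{eq:rule} applies.

\smallskip
\emph{Step 3: $\|\partial_3v\|$ is bounded and $\|\nabla\partial_3v\|^2$
is integrable.}
The function $\partial_3^2v$ has vertical mean zero. It is therefore
orthogonal to $\Gamma v$ and to the range of $\q$, which do not depend on
$x_3$. Using \eqref{eq:kadlec} and $\partial_3\p=\partial_3$, we find
\begin{align*}
\dr\|\partial_3v\|^2={}&-2\|\nabla\partial_3v\|^2
+2\big((u\cdot\nabla)v-f,\partial_3^2v\big)\\
&+\big\|(\phi\cdot\nabla)\partial_3v+(\partial_3\phi^3)\partial_3v
+\partial_3g\big\|^2 .
\end{align*}
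The last term is at most
$\nu'\|\nabla\partial_3v\|^2+C\|\partial_3v\|_*^2+CR^2$. Furthermore,
\[
(w\partial_3v,\partial_3^2v)=\tfrac12\big(\dv_\h v,|\partial_3v|^2\big)
=-\big((v\cdot\nabla_\h)\partial_3v,\partial_3v\big),
\]
so that $|((u\cdot\nabla)v,\partial_3^2v)|\le2D\|\nabla\partial_3v\|$.
With \eqref{eq:low} we arrive at
\begin{equation}\label{eq:step3}
\dr\|\partial_3v\|^2\le-c\|\nabla\partial_3v\|^2+C(R^2+D^2).
\end{equation}
By Steps 1 and 2, \eqref{eq:rule} applies.

\smallskip
\emph{Step 4: $\|v\|_{H^1}$ is bounded and $\|v\|_{H^2}^2$ is
integrable.}
By \eqref{eq:prod},
\[
\|(u\cdot\nabla)v\|^2\lesssim D^2
+\|v\|_{H^1}\|v\|_{H^2}\|\partial_3v\|\|\partial_3v\|_{H^1}.
\]
Apply \eqref{eq:cv} with $f-(u\cdot\nabla)v$ in place of $f$, and then
Young's inequality:
\[
\dr\|v\|_{H^1}^2\le-c\|v\|_{H^2}^2+C(R^2+D^2)
+C\|\partial_3v\|^2\|\partial_3v\|_{H^1}^2\,\|v\|_{H^1}^2 .
\]
By Steps 1--3, \eqref{eq:rule} applies. Together with Step 1, this proves
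the proposition for $k=0$.

\smallskip
\emph{Step 5: If $k=1$, then $\|\theta\|_{H^1}$ is bounded and
$\|\theta\|_{H^2}^2$ is integrable.}
Apply \eqref{eq:ct} with $i=1$ and data
$(F_\theta-(u\cdot\nabla)\theta,G_\theta)$, and \eqref{eq:prod} with
$\zeta=\nabla\theta$. Young's inequality gives
\[
\dr\|\theta\|_{E_1}^2\le-c\|\theta\|_{H^2}^2+CR^2
+C\|v\|_{H^1}^2\|v\|_{H^2}^2\,\|\theta\|_{E_1}^2 .
\]
By Steps 1 and 4, \eqref{eq:rule} applies. This completes the proof of
Proposition \ref{p:energy}, and with it that of Theorem \ref{t:global}.
\qed

\begin{remark}
The independence of $\gamma$ from $x_3$, on which the $L^4$-estimate of
\cite{AHHS} relies, was used only in Step 3. It can be dropped at the
cost of also estimating $\ov v$ in that step. Indeed,
$q_n(v)=\q[(\phi_n\cdot\nabla)\ov v+\phi_n^3\partial_3v]$, so
$\|\Gamma v\|+\|\Gamma\ov v\|\lesssim\|\nabla\ov v\|_*+\|\partial_3v\|_*$.
Hence \eqref{eq:step3} holds with the extra term $C\|\nabla\ov v\|_*^2$.
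Now average the equation for $v$, and apply \eqref{eq:cv} to $\ov v$ with
the data $\ov{\Gamma v+f-(u\cdot\nabla)v}-\Gamma\ov v$ and
$\ov{\phi^3\partial_3v+g}$. With \eqref{eq:low} this gives
\[
\dr\|\ov v\|_{H^1}^2\le-c\|\ov v\|_{H^2}^2
+C\big(R^2+D^2+\|\nabla\partial_3v\|^2\big).
\]
By \eqref{eq:low} once more, \eqref{eq:rule} applies to
$\|\partial_3v\|^2+\eta\|\ov v\|_{H^1}^2$ for small $\eta>0$, and the
conclusion of Step 3 follows.
\end{remark}

\appendix

\section{Tools from stochastic analysis}\label{s:app}

The first result is the semilinear case of \cite[Theorem 3.3]{AV}. The
parameters used there are $\beta_j=\frac{1+s}2$ and $\rho_j=\frac1s-1$.

\begin{theorem}[Agresti--Veraar]\label{t:AV}
Let $V\subset H\subset V^*$ be a Gelfand triple of Hilbert spaces, and
let $\|\cdot\|_s$ be the norm of the interpolation space $[H,V]_s$. Let
$A,\mathcal F:V\to V^*$ and $B,\mathcal G:V\to\ell^2(H)$ depend on
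$(t,\omega)$ in a progressively measurable way. Assume that $A,B$ are
linear and uniformly bounded, and that $\mathcal F(0),\mathcal G(0)$ are
a.s.\ locally square integrable in time. Assume also that, for a finite
set $\Sigma\subset(0,1)$ and uniformly in $(t,\omega)$,
\begin{gather}
2\langle AU,U\rangle-\|BU\|_{\ell^2(H)}^2\ge c\|U\|_V^2-C\|U\|_H^2,
\label{eq:AVc}\\
\begin{aligned}
&\|\mathcal F(U)-\mathcal F(U')\|_{V^*}
+\|\mathcal G(U)-\mathcal G(U')\|_{\ell^2(H)}\\
&\qquad\le C\sum_{s\in\Sigma}(1+\|U\|_s+\|U'\|_s)^{\frac1s-1}\|U-U'\|_s .
\end{aligned}\label{eq:AVl}
\end{gather}
Then, for each $\mathscr F_0$-measurable initial value in $H$, the
equation
\[
dU+AU\,dt=\mathcal F(U)\,dt+\sum_{n\ge1}(B_nU+\mathcal G_n(U))\,d\beta^n_t
\]
has a maximal solution $(U,\tau)$, and \eqref{eq:blowup} holds.
\end{theorem}

Let now $(U,\tau)$ be a local solution of \eqref{eq:PE}, with localizing
sequence $(\tau_j)$. We say that a real continuous adapted process $X$
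has drift $\dr X$ if $N=X-X_0-\int_0^\cdot\dr X\,dt$, stopped at any
$\tau_j$, is a local martingale.

\begin{lemma}[It\^o's formula]\label{l:ito}
Write \eqref{eq:PE} as $dv=b\,dt+\sum_n\sigma_n\,d\beta^n_t$ and
$d\theta=b'\,dt+\sum_n\sigma_n'\,d\beta^n_t$. Then, for $l=1,2,3$ and
$0\le i\le k$, and with $S$ as in \eqref{eq:S},
\begin{align*}
\dr\|v\|^2&=2(b,v)+\|\sigma\|^2,&
\dr\|\partial_lv\|^2&=-2(b,\partial_l^2v)+\|\partial_l\sigma\|^2,\\
\dr\|v\|_{L^4}^4&=4(b,|v|^2v)+S(\sigma),&
\dr\|\theta\|_{E_i}^2&=2\langle b',\theta\rangle_i+\|\sigma'\|_{E_i}^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $\Pi_m$ be the projection onto the first $m$ eigenfunctions of the
Neumann Laplacian. The finite-dimensional It\^o formula and an
integration by parts give the identities for
$(\Pi_mv,\Pi_mb,\Pi_m\sigma)$. On $[0,\tau_j]$, these processes converge
a.s.\ to $(v,b,\sigma)$ in $C(H^1)\cap L^2(H^2)$, $L^2(L^2)$ and
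$L^2(H^1)$, respectively. Since $H^1\embed L^6$, the drifts converge
a.s.\ in $L^1(0,\tau_j)$ and the stochastic integrands in
$L^2(0,\tau_j;\ell^2)$. Hence the stochastic integrals converge in
probability, and the identities pass to the limit. For $\theta$, use the
eigenfunctions of $\Dr$.
\end{proof}

\begin{lemma}\label{l:gronwall}
Let $X\ge0$ have drift $\dr X\le-Z+a(1+X)$, where $Z,a\ge0$ are
progressively measurable and $\int_0^\tau a\,dt<\infty$ a.s. Then
\[
\sup_{t<\tau}X_t+\int_0^\tau Z\,dt<\infty\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $e_t=\exp(-\int_0^ta\,ds)$. By the product rule,
\[
W_t:=e_t(1+X_t)+\int_0^te_sZ_s\,ds\le1+X_0+\int_0^te_s\,dN_s .
\]
Stop the right-hand side at $\tau_j$ and multiply it by the indicator of
$\{X_0\le K\}$. The result is a nonnegative local martingale with initial
value at most $1+K$, hence a supermartingale. The maximal inequality
gives
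\[
\mathsf P\Big(X_0\le K,\ \sup_{t\le\tau_j}W_t>\Lambda\Big)
\le\frac{1+K}{\Lambda}.
\]
Let $j$, $\Lambda$ and $K$ tend to infinity, in this order. Then
$\sup_{t<\tau}W_t<\infty$ a.s., and the claim follows because
$\inf_{t<\tau}e_t>0$ a.s.
\end{proof}

\end{document}
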